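# A short proof of the density analogs of Hindman's theorem, without nilsystems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hernández, Kousek and Radić proved two density analogs of Hindman's finite sums theorem, extending the density finite sums theorem of Kra, Moreira, Richter and Robertson. Their proof rests on the Host–Kra structure theorem and on equidistribution in nilsystems. We give a short proof of a statement containing both theorems. It uses only Szemerédi's theorem, the Ellis–Numakura lemma and basic measure theory.

## 1. Introduction

Write $\mathbb N=\{1,2,\dots\}$ and $[N]=\{1,\dots,N\}$. Let $\Sigma F$ denote the sum of the elements of a finite set $F$. The upper Banach density of $A\subset\mathbb N$ is $d^*(A)=\limsup_{|I|\to\infty}|A\cap I|/|I|$, where $I$ ranges over intervals in $\mathbb N$.

### Previous results

Let $d^*(A)>0$. Moreira, Richter and Robertson [17] proved that $A$ contains $B+C$ for some infinite sets $B,C$. Kra, Moreira, Richter and Robertson obtained $B_1+\dots+B_k$ in [11] and proved Erdős's $B+B+t$ conjecture in [12]. They then proved the *density finite sums theorem* [13]: for each $k$ there are $t$ and an infinite set $B$ such that $t+\Sigma F\in A$ for all $F\subset B$ with $1\le |F|\le k$.

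Hernández, Kousek and Radić [7] strengthened this in two ways, with $B$ independent of $k$.

**Theorem A** ([7]). *If $d^*(A)>0$ and $\ell\ge0$, there are an infinite $B\subset\mathbb N$ and a sequence $(t_k)$ in $\mathbb N$ such that $t_k+\Sigma F\in A$ for all $k\in\mathbb N$ and all $F\subset B$ with $k\le|F|\le k+\ell$.*

**Theorem B** ([7]). *If $d^*(A)>0$, there are an infinite $B\subset\mathbb N$ and sequences $(t_k),(s_k)$ in $\mathbb N$ such that $t_k+\Sigma F\in A$ for all $k\in\mathbb N$ and all $F\subset B+s_k$ with $1\le|F|\le k$.*

The proof in [7] is the only one I know. It uses multiple recurrence and the norm convergence of multiple ergodic averages. In addition, it uses:

- the Host–Kra structure theorem [9];
- an extension of the system with a continuous map to its infinite-step pronilfactor;
- unique ergodicity of orbit closures in nilsystems;
- uniformity seminorm estimates, several of them imported from [13].

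Simpler proofs are known for weaker statements. Host [8] and Kra, Moreira, Richter and Robertson [14] gave short proofs for $B+C$. Li and Su [15] obtained $B_1+\dots+B_k$, for fixed $k$, using only Kronecker factors. Ackelsberg, Jamneshan and Shalom [1] extended the density finite sums theorem to abelian groups, again through nilpotent structure theory. Martin-Pizarro and Palacín [16] study infinite sumsets through model theory; I have not seen the full text of that preprint and make no comparison with it.

### What is new

We prove the following without nilsystems, uniformity seminorms or any structure theorem. Not even the Kronecker factor is needed.

**Theorem 1.** *Let $A\subset\mathbb N$ with $d^*(A)>0$, and let $\ell\ge0$ be an integer. There are an infinite $B\subset\mathbb N$ and strictly increasing sequences $(t_k),(s_k)$ in $\mathbb N$ such that*
$$t_k+js_k+\Sigma F\in A\qquad\text{whenever }1\le j\le k,\quad F\subset B,\quad j\le|F|\le j+\ell .$$

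Taking $j=k$ gives Theorem A, with shifts $t_k+ks_k$. Taking $j=|F|$ gives Theorem B, with the same set $B$.

The contribution is the proof. As in [13] and [7], we need a suitable measure attached to one prescribed point of a dynamical system, namely $A$ itself. Such a measure is easy to find at a *typical* point, and the earlier proofs use nilsystems to define it at the prescribed point. We instead pull the measure back from a typical point using an idempotent. The measure is recovered only up to proximality. The key observation is that this does no harm, because correlation sequences have uniform Cesàro means (Section 4, Steps 2 and 3).

### Inputs and credit

We use two results without proof.

- **Szemerédi's theorem** [18]. For all $\delta>0$ and $K\in\mathbb N$ there is $M$ such that every subset of $[M]$ with at least $\delta M$ elements contains a $K$-term arithmetic progression with positive difference.
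- **The Ellis–Numakura lemma** [5]. A nonempty compact Hausdorff semigroup in which every map $r\mapsto rp$ is continuous contains an idempotent.

The first is also used in [13] and [7], in the form of Furstenberg's multiple recurrence theorem. Beyond these we need only textbook facts, such as weak compactness and disintegration of measures. The convergence theorem we need is proved in full (Lemma 3).

Several ideas are borrowed. The use of a shear-invariant measure, and the trick (4) for applying multiple recurrence to it, come from [13]. Proposition 2(c) merges the three "progressiveness" properties of [7], and Section 2 streamlines the inductions of that paper. Our "balanced" property is a weak form of identities proved in [13] and [7] with nilsystems. For distal systems, the passage from typical to prescribed points goes back to Host and Kra [10].

## 2. Reduction to a copying property

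The *height* of a point $(n,i)\in\mathbb Z^2$ is $i$. It helps to read a point with $i\geq 0$ as a promise that $n$ plus any $i$ distinct future elements of $B$ will lie in $A$.

**Proposition 2.** *Let $d^*(A)>0$. There is a family of finite subsets of $\mathbb Z^2$, called good sets, with the following properties.*

**(a)** *The set $\{(0,1)\}$ is good, and subsets of good sets are good. If $(n,0)$ lies in a good set, then $n\in A$.*

**(b)** *If $P$ is good and $s\in\mathbb Z$, then $\{(n+is,i):(n,i)\in P\}$ is good.*

**(c)** *Let $P$ be good, let $Q\subset P$ have no point of height $0$, and let $e\in\mathbb Z$ and $k,N\in\mathbb N$. Then there are integers $t,s>N$ such that*
$$P\cup\bigcup_{j=1}^k\bigl(Q+(t+js,\ e+j)\bigr)$$
*is good.*

**Proof of Theorem 1 from Proposition 2.** For $Z\subset\mathbb Z^2$, let $Z^+$ be the set of its points of height at least $0$. We construct strictly increasing sequences $(t_k),(s_k),(b_k)$ in $\mathbb N$ such that $(R_k+C_k)^+$ is good for every $k$, where
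$$R_k=\{(t_m+js_m,\ j):1\le j\le m\le k\},$$
$$C_k=\{(\Sigma F,\ i-|F|):F\subset\{b_1,\dots,b_{k-1}\},\ 0\le i\le\ell\}.$$

*The case $k=1$.* Apply (c) to $P=Q=\{(0,1)\}$, with $e=-1$ and $\ell+1$ copies. This gives $t,s>1$ such that $\{(t+js,j):j\in[\ell+1]\}$ is good. By (b), the set $\{t\}\times[\ell+1]$ is good. It equals $R_1+C_1$ if we put $t_1=t-1$ and $s_1=1$.

*From $k$ to $k+1$.* The set $Q=(t_k+ks_k,k)+C_k$ has only positive heights, so it lies in the good set $P=(R_k+C_k)^+$. Apply (c) with $e=-k$, with $k+1$ copies, and with $N=s_k$. Put $t_{k+1}=t_k+ks_k+t$ and $s_{k+1}=s$. The copies of $Q$ are then
$$(t_{k+1}+js_{k+1},\ j)+C_k,\qquad j\in[k+1].$$
Hence $P'=(R_{k+1}+C_k)^+$ is good.

Now let $Q'$ be the set of points of $P'$ of positive height. Apply (c) to $P'$ and $Q'$, with $e=-2$ and one copy. This gives $b_k\in\mathbb N$, larger than $b_1,\dots,b_{k-1}$, such that $P'\cup(Q'+(b_k,-1))$ is good. Since $C_{k+1}=C_k\cup(C_k+(b_k,-1))$, this set is $(R_{k+1}+C_{k+1})^+$. The induction is complete.

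Let $B=\{b_1,b_2,\dots\}$. Suppose that $1\le j\le m$, $F\subset B$ and $j\le|F|\le j+\ell$. For large $k$ we have $(t_m+js_m,j)\in R_k$ and, taking $i=|F|-j$, also $(\Sigma F,-j)\in C_k$. The sum of these two points has height $0$. By (a), $t_m+js_m+\Sigma F\in A$. ∎

## 3. Two lemmas on averages

Both lemmas in this section are known. We include proofs to show that no structure theory is hidden in them.

We write $\mathbb E$ for the average over a finite set. A *box* in $\mathbb Z^d$ is a product of nonempty finite intervals, in any position. We write $\Phi\to\infty$ when the shortest side of the box $\Phi$ tends to infinity. A *system* $(Y,\nu,S)$ is a probability space with an invertible measure-preserving map. We put $S^nf=f\circ S^n$. All functions are real-valued.

**Lemma 3.** *Let $(Y,\nu,S)$ be a system, let $f_1,\dots,f_r:Y\to[-1,1]$ be measurable, and let $L_1,\dots,L_r:\mathbb Z^d\to\mathbb Z$ be homomorphisms. Then $\mathbb E_{n\in\Phi}\prod_{i=1}^rS^{L_i(n)}f_i$ converges in $L^1(\nu)$ as $\Phi\to\infty$.*

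For $d=1$ this is due to Host and Kra [9]; see also [22] and [19], and [2] for general $d$. The proof below is Walsh's induction [21], carried out with a limiting system in the spirit of Austin [3].

*Proof.* We induct on $r$, for all systems at once. The case $r=0$ is trivial. Fix $f_2,\dots,f_r$ and define linear contractions of $L^2(\nu)$ by
$$W_\Phi f=\mathbb E_{n\in\Phi}\ S^{L_1(n)}f\cdot\prod_{i\ge2}S^{L_i(n)}f_i .$$
The functions $f\in L^2(\nu)$ for which $W_\Phi f$ converges in $L^1$ form a closed subspace $V$. It suffices to show that $\|W_\Phi f\|_1\to0$ for every $f\perp V$. Indeed, such an $f$ then lies in $V$, so $V^\perp=\{0\}$.

Suppose instead that $f\perp V$ and $\|W_{\Phi_N}f\|_1\ge\varepsilon>0$ along some sequence $\Phi_N\to\infty$. Put $h_N=\operatorname{sign}(W_{\Phi_N}f)$ and
$$g_N=W_{\Phi_N}^*h_N=\mathbb E_{m\in\Phi_N}\ S^{-L_1(m)}h_N\cdot\prod_{i\ge2}S^{L_i(m)-L_1(m)}f_i. \tag{1}$$
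Then $|g_N|\le1$ and $\langle f,g_N\rangle\ge\varepsilon$. Pass to a subsequence along which $g_N\to g$ weakly in $L^2$, so that $\langle f,g\rangle\ge\varepsilon$. We reach a contradiction by proving that $g\in V$.

Put $f_{i,m}=f_i\cdot S^{L_i(m)-L_1(m)}f_i$. For fixed $n$, replacing $m$ by $m+n$ in (1) changes the average by $o(1)$, uniformly on $Y$, as $N\to\infty$. Hence
$$S^{L_1(n)}g_N\cdot\prod_{i\ge2}S^{L_i(n)}f_i=\mathbb E_{m\in\Phi_N}\ S^{-L_1(m)}h_N\cdot\prod_{i\ge2}S^{L_i(n)}f_{i,m}+o(1). \tag{2}$$
The factor $S^{-L_1(m)}h_N$ is bounded by $1$ and does not depend on $n$.

Choose $y$ according to $\nu$ and, independently, $m$ uniformly in $\Phi_N$. Let $\nu_N$ be the law of the array
$$z=\bigl(z_i(q)\bigr)_{2\le i\le r,\ q\in\mathbb Z},\qquad z_i(q)=f_{i,m}(S^qy).$$
This is a probability measure on the compact space $([-1,1]^{r-1})^{\mathbb Z}$, invariant under the shift in $q$. Passing to a further subsequence, we may assume that $\nu_N$ converges weak\* to a shift-invariant measure $\nu'$.

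Consider the continuous functions $w_\Phi(z)=\mathbb E_{n\in\Phi}\prod_{i\ge2}z_i(L_i(n))$. For any two boxes $\Phi,\Psi$, weak convergence and (2) give
$$\begin{aligned}\|W_\Phi g-W_\Psi g\|_1&\le\liminf_N\|W_\Phi g_N-W_\Psi g_N\|_1\\&\le\lim_N\int|w_\Phi-w_\Psi|\,d\nu_N=\|w_\Phi-w_\Psi\|_{L^1(\nu')}.\end{aligned}$$
The right side tends to $0$ as $\Phi,\Psi\to\infty$, by the induction hypothesis applied to $\nu'$ and the $r-1$ functions $z\mapsto z_i(0)$. So $g\in V$. ∎

The second lemma follows from Szemerédi's theorem by Varnavides's averaging argument [20].

**Lemma 4.** *Let $(Y,\nu,S)$ be a system, let $\nu(U)>0$ and $K\in\mathbb N$, and put*
$$c(t,s)=\nu\Bigl(\bigcap_{|i|,|j|\le K}S^{-(it+js)}U\Bigr).$$
*Then $\liminf_{N\to\infty}\mathbb E_{(t,s)\in[N]^2}\,c(t,s)>0$.*

*Proof.* Given $\delta>0$, choose $M$ so that every subset of $[M]$ with at least $\delta M/2$ elements contains a progression of length $2K+1$. Let $\nu(V)\ge\delta$ and $n\in\mathbb N$. The set $\{m\in[M]:S^{mn}y\in V\}$ has expected size at least $\delta M$. So with probability at least $\delta/2$ it has at least $\delta M/2$ elements, and contains such a progression. There are at most $M^2$ progressions of this length in $[M]$. By invariance of $\nu$, some $a\in[M]$ therefore satisfies
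$$\nu\Bigl(\bigcap_{|i|\le K}S^{-ian}V\Bigr)\ge\frac{\delta}{2M^2}.$$

Apply this first with $V=U$ and $n=t$, and then to the resulting intersection with $n=s$. We obtain $M'\in\mathbb N$ and $\eta>0$ such that for every $(t,s)\in\mathbb N^2$ there are $a,a'\in[M']$ with $c(at,a's)\ge\eta$. The map $(t,s)\mapsto(at,a's)$ is at most $(M')^2$-to-one, and it sends $[\lfloor N/M'\rfloor]^2$ into $[N]^2$. So the lower limit is at least $\eta/(M')^4$. ∎

## 4. A random subset of $\mathbb Z^2$ whose zeroth row is $A$

### Notation

Let $X$, $Y$ and $\Omega$ be the spaces of all subsets of $\mathbb Z$, of $\mathbb Z\times(\mathbb Z\setminus\{0\})$ and of $\mathbb Z^2$, respectively. They are compact and metrizable in the product topology. Separating the row of height $0$ from the others identifies $\Omega$ with $X\times Y$.

The *translation* $T$ and the *shear* $S$ are the commuting homeomorphisms
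$$T\omega=\{(n,i):(n+1,i)\in\omega\},\qquad S\omega=\{(n,i):(n+i,i)\in\omega\}.$$
Both act on $X$ and $Y$ separately, and $S$ is the identity on $X$.

Let $\mathcal M$ be the set of $S$-invariant Borel probability measures on $Y$. It is compact and metrizable in the weak\* topology, and $T$ acts on it continuously by push-forward. We write $\rho(f)$ for $\int f\,d\rho$.

For a finite $P\subset\mathbb Z^2$, let $\chi_P(\omega)$ be $1$ if $P\subset\omega$ and $0$ otherwise. This function is continuous, and
$$\chi_P\circ T^q=\chi_{P+(q,0)}. \tag{3}$$
If $P$ has no point of height $0$, we also regard $\chi_P$ as a function on $Y$. On a row of nonzero height, suitable translations are powers of the shear: if $i\ne0$ divides $H$, then
$$\chi_{\{(n+Hm,\,i)\}}=\chi_{\{(n,i)\}}\circ S^{(H/i)m}. \tag{4}$$

A bounded function $c$ on $\mathbb Z^d$ *has a mean* if $\mathbb E_{n\in\Phi}c(n)$ converges as $\Phi\to\infty$. The limit is then the same wherever the boxes are placed.

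**Lemma 5.** *Let $P(n)=\{(a_1(n),i_1),\dots,(a_r(n),i_r)\}$, where the maps $a_j:\mathbb Z^d\to\mathbb Z$ are affine and the heights $i_j$ are fixed and nonzero. For all $\tau,\tau'\in\mathcal M$, the functions*
$$n\mapsto\tau(\chi_{P(n)})\qquad\text{and}\qquad n\mapsto\tau(\chi_{P(n)})\,\tau'(\chi_{P(n)})$$
*have means.*

*Proof.* Let $H\in\mathbb N$ be a common multiple of the heights, and fix $n_0\in\mathbb Z^d$. By (4), $\chi_{P(n_0+Hn)}$ has the form $\prod_jS^{L_j(n)}f_j$, with homomorphisms $L_j$ and indicator functions $f_j$. Apply Lemma 3 to the systems $(Y,\tau,S)$ and $(Y^2,\tau\times\tau',S\times S)$, and integrate. This shows that both functions have a mean along each coset of $H\mathbb Z^d$. Averaging over the finitely many cosets proves the lemma. ∎

### Balanced pairs

A *test* is a triple $(Q,e,k)$, where $Q\subset\mathbb Z^2$ is finite, $e\in\mathbb Z$ and $k\in\mathbb N$. Given a test and $u=(t,s)\in\mathbb Z^2$, we compare a slanted progression of copies of $Q$ with a horizontal one:
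$$Q^\sharp(u)=\bigcup_{j=1}^k\bigl(Q+(t+js,\ e+j)\bigr),\qquad Q^\flat(u)=\bigcup_{j=1}^k\bigl(Q+(t+js,\ 0)\bigr).$$
Put
$$D_u=\chi_{Q^\sharp(u)}-\chi_{Q^\flat(u)},\qquad D_\Phi=\mathbb E_{u\in\Phi}D_u .$$
Call $(x,\tau)\in X\times\mathcal M$ *balanced* if, for every test, there is a sequence of boxes $\Phi\to\infty$ contained in $\mathbb N^2$ along which $(\delta_x\times\tau)(D_\Phi^2)\to0$. Here $\delta_x$ is the point mass at $x$.

**Proposition 6.** *If $d^*(A)>0$, there is $\sigma\in\mathcal M$ such that $(A,\sigma)$ is balanced and $\sigma(\chi_{\{(0,1)\}})>0$.*

*Proof.* Let $X_A$ be the closure of $\{T^qA:q\in\mathbb N\}$ in $X$.

**Step 1. There is a balanced pair $(x,\tau)$ with $x\in X_A$ and $\tau(\chi_{\{(0,1)\}})>0$.**

Take intervals $I\subset\mathbb N$ with lengths tending to infinity and $|A\cap I|/|I|\to d^*(A)$. Let $\mu$ be a weak\* limit point of the measures $\mathbb E_{q\in I}\delta_{T^qA}$. Then $\mu$ is $T$-invariant, $\mu(X_A)=1$ and $\mu\{x:0\in x\}=d^*(A)$.

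For $m\in\mathbb Z$ define $\phi_m:X\to\Omega$ by
$$\phi_m(x)=\{(n,i):n+im\in x\}.$$
Let $\lambda$ be a weak\* limit point of $\lambda_M=\mathbb E_{m\in[M]}\,\phi_m\mu$ as $M\to\infty$, where $\phi_m\mu$ is the push-forward. (This is Furstenberg's self-joining [6].) Since $S\phi_m=\phi_{m+1}$, the measure $\lambda$ is $S$-invariant. Its marginal on $X$ is $\mu$, and $\lambda(\chi_{\{(0,1)\}})=d^*(A)$.

Fix a test and put $a(N,M)=\lambda_M(D_{[N]^2}^2)$. This is the average over $[N]^4\times[M]$ of the function
$$(u,v,m)\mapsto\int(D_uD_v)\circ\phi_m\,d\mu .$$
We have $\chi_{\{(n,i)\}}\circ\phi_m=T^{n+im}f$, where $f$ is the indicator of $\{x:0\in x\}$. So the integrand is a signed sum of four products of the form in Lemma 3, for the system $(X,\mu,T)$ and $d=5$. Therefore $a(N,M)$ converges as $\min(N,M)\to\infty$.

Directly from the definitions,
$$\chi_{Q^\sharp(t,s)}\circ\phi_m=\chi_{Q^\flat(t+em,\ s+m)}\circ\phi_m .$$
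Thus, for fixed $m$, the function $D_{[N]^2}\circ\phi_m$ is the difference between averages of the same bounded terms over $[N]^2+(em,m)$ and over $[N]^2$. It tends to $0$ uniformly as $N\to\infty$. So $a(N,M)\to0$ as $N\to\infty$ for each fixed $M$, and the joint limit must be $0$. It follows that
$$\lambda(D_{[N]^2}^2)\le\limsup_{M\to\infty}a(N,M)\longrightarrow0\qquad(N\to\infty). \tag{5}$$

Disintegrate $\lambda=\int\delta_x\times\tau_x\,d\mu(x)$. The shear preserves $\lambda$ and is the identity on $X$. By uniqueness of the disintegration, $\tau_x\in\mathcal M$ for almost every $x$. By (5) and Fatou's lemma,
$$\liminf_{N\to\infty}\,(\delta_x\times\tau_x)(D_{[N]^2}^2)=0\quad\text{for almost every }x.$$
There are countably many tests, so $(x,\tau_x)$ is balanced for almost every $x\in X_A$. Finally, $\tau_x(\chi_{\{(0,1)\}})$ has integral $d^*(A)>0$, so it is positive on a set of positive measure. Fix an $x$ with all these properties and put $\tau=\tau_x$.

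**Step 2. Definition of $\sigma$.**

Let $Z$ be the disjoint union of $X$ and $\mathcal M$. Let $\mathcal E$ be the Ellis semigroup of $(Z,T)$, that is, the closure of $\{T^q:q\in\mathbb N\}$ in $Z^Z$ under pointwise convergence. It is a compact semigroup under composition, and each map $r\mapsto rp$ is continuous (see [4]). Its elements map $X$ to $X$ and $\mathcal M$ to $\mathcal M$. As $Z$ is metrizable, each element of $\mathcal E$ is, on any given finite subset of $Z$, the limit of a sequence of powers $T^q$ with $q\in\mathbb N$.

Since $x\in X_A$, compactness gives $p\in\mathcal E$ with $pA=x$. The set $\mathcal Ep$ is a compact subsemigroup. By the Ellis–Numakura lemma, there is $r\in\mathcal E$ with $rprp=rp$. Put
$$\sigma=r\tau,\qquad\tau'=p\sigma .$$
Then $(pA,p\sigma)=(x,\tau')$, and $rpr\,\tau'=rprpr\,\tau=rpr\,\tau$. Hence there are sequences $(q_n)$ and $(q_n')$ in $\mathbb N$ such that
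$$(T^{q_n}A,\ T^{q_n}\sigma)\to(x,\tau'), \tag{6}$$
$$T^{q'_n}\tau\ \text{ and }\ T^{q'_n}\tau'\ \text{ converge to the same limit.} \tag{7}$$

By (3) and shear invariance, $(T^q\tau)(\chi_{\{(0,1)\}})=\tau(\chi_{\{(q,1)\}})=\tau(\chi_{\{(0,1)\}})$ for every $q$. Since $\sigma$ is a limit of measures $T^q\tau$, we get $\sigma(\chi_{\{(0,1)\}})>0$.

**Step 3. The pair $(x,\tau')$ is balanced.**

Fix a test, and for $u,v\in\mathbb Z^2$ put
$$\beta(u,v)=(\delta_x\times\tau)(D_uD_v)-(\delta_x\times\tau')(D_uD_v).$$
The product $D_uD_v$ is a signed sum of the four functions $\chi_{Q^{\bullet}(u)\cup Q^{\circ}(v)}$ with $\bullet,\circ\in\{\sharp,\flat\}$. In each of them, the points of height $0$ contribute the same factor, $0$ or $1$, to both integrals. So $|\beta|$ is at most a sum of four functions $|\gamma|$, where
$$\gamma(u,v)=\tau(\chi_{P(u,v)})-\tau'(\chi_{P(u,v)})$$
and $P(u,v)$ is $Q^\bullet(u)\cup Q^\circ(v)$ with its points of height $0$ removed.

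Expanding the square and applying Lemma 5, we see that $\gamma^2$ has a mean on $\mathbb Z^4$. Adding $(q,0)$ to both $u$ and $v$ translates $P(u,v)$ by $(q,0)$. So (3) and (7) give, for all $u,v$,
$$\gamma\bigl(u+(q'_n,0),\ v+(q'_n,0)\bigr)=(T^{q'_n}\tau)(\chi_{P(u,v)})-(T^{q'_n}\tau')(\chi_{P(u,v)})\longrightarrow0 .$$
Thus every box in $\mathbb Z^4$ has translates on which the average of $\gamma^2$ is arbitrarily small. The mean of $\gamma^2$ is therefore $0$. By the Cauchy–Schwarz inequality, $|\gamma|$ has mean $0$, and hence so does $\beta$. Consequently
$$(\delta_x\times\tau)(D_\Phi^2)-(\delta_x\times\tau')(D_\Phi^2)=\mathbb E_{u,v\in\Phi}\,\beta(u,v)\longrightarrow0\qquad(\Phi\to\infty).$$
Since $(x,\tau)$ is balanced, so is $(x,\tau')$.

**Step 4. The pair $(A,\sigma)$ is balanced.**

Fix a test and $\varepsilon>0$. By Step 3 there is a box $\Phi\subset\mathbb N^2$, with all sides longer than $1/\varepsilon$, such that $(\delta_x\times\tau')(D_\Phi^2)<\varepsilon$. The function $D_\Phi^2$ is continuous, so (3) and (6) give
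$$(\delta_A\times\sigma)\bigl(D_{\Phi+(q_n,0)}^2\bigr)=(\delta_{T^{q_n}A}\times T^{q_n}\sigma)(D_\Phi^2)<\varepsilon$$
for large $n$. The box $\Phi+(q_n,0)$ lies in $\mathbb N^2$ and has the same side lengths as $\Phi$. As $\varepsilon$ was arbitrary, $(A,\sigma)$ is balanced. ∎

## 5. Proof of Proposition 2

Let $\sigma$ be given by Proposition 6, and put $\rho=\delta_A\times\sigma$. Call a finite set $P\subset\mathbb Z^2$ *good* if $\rho(\chi_P)>0$. Property (a) is immediate, and (b) holds because $\rho$ is $S$-invariant.

To prove (c), we may enlarge $Q$ and assume that it consists of all points of $P$ of nonzero height. Since $P$ is good, $\chi_P=\chi_Q$ holds $\rho$-almost everywhere. For the test $(Q,e,k)$ put
$$c^\sharp(u)=\rho(\chi_P\,\chi_{Q^\sharp(u)}),\qquad c^\flat(u)=\rho(\chi_P\,\chi_{Q^\flat(u)})=\sigma(\chi_{Q\cup Q^\flat(u)}).$$
We must find $t,s>N$ with $c^\sharp(t,s)>0$.

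By Lemma 5, $c^\flat$ has a mean $\kappa$. We claim that $\kappa>0$. Let $H\in\mathbb N$ be a common multiple of the heights in $Q$. Let $U=\{y\in Y:Q\subset y\}$, so that $\sigma(U)>0$. If $(n,i)\in Q$ and $S^{(H/i)(t+js)}y\in U$, then $(n+Ht+jHs,\ i)\in y$ by (4). Therefore
$$c^\flat(Ht,Hs)\ge\sigma\Bigl(\bigcap_{|a|,|b|\le kH}S^{-(at+bs)}U\Bigr).$$
Since $c^\flat\ge0$ and $H\mathbb Z^2$ has finite index in $\mathbb Z^2$, Lemma 4 gives $\kappa>0$.

As $(A,\sigma)$ is balanced, there is a sequence of boxes $\Phi\to\infty$ in $\mathbb N^2$ along which
$$\bigl|\mathbb E_{u\in\Phi}\bigl(c^\sharp(u)-c^\flat(u)\bigr)\bigr|=|\rho(\chi_PD_\Phi)|\le\rho(D_\Phi^2)^{1/2}\longrightarrow0 .$$
Along this sequence, $\mathbb E_{u\in\Phi}\,c^\sharp(u)\to\kappa>0$. The pairs $(t,s)$ with $\min(t,s)\le N$ make up a proportion of $\Phi$ that tends to $0$. Hence $c^\sharp(t,s)>0$ for some $t,s>N$. This proves (c), and with it Theorem 1 and Theorems A and B. ∎

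## References

1. E. Ackelsberg, A. Jamneshan, O. Shalom, *Unique ergodicity of systems of finite order and the density finite sums theorem in arbitrary abelian groups*, arXiv:2611.09333.
2. T. Austin, *On the norm convergence of non-conventional ergodic averages*, Ergodic Theory Dynam. Systems 30 (2010), 321–338.
3. T. Austin, *A proof of Walsh's convergence theorem using couplings*, arXiv:1310.3219.
4. J. Auslander, *Minimal Flows and Their Extensions*, North-Holland, 1988.
5. R. Ellis, *Distal transformation groups*, Pacific J. Math. 8 (1958), 401–405.
6. H. Furstenberg, *Ergodic behavior of diagonal measures and a theorem of Szemerédi on arithmetic progressions*, J. Analyse Math. 31 (1977), 204–256.
7. F. Hernández, I. Kousek, T. Radić, *On density analogs of Hindman's finite sums theorem*, arXiv:2510.18788.
8. B. Host, *A short proof of a conjecture of Erdős proved by Moreira, Richter and Robertson*, Discrete Analysis 2019:19.
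9. B. Host, B. Kra, *Nonconventional ergodic averages and nilmanifolds*, Ann. of Math. 161 (2005), 397–488.
10. B. Host, B. Kra, *Uniformity seminorms on $\ell^\infty$ and applications*, J. Anal. Math. 108 (2009), 219–276.
11. B. Kra, J. Moreira, F. K. Richter, D. Robertson, *Infinite sumsets in sets with positive density*, J. Amer. Math. Soc. 37 (2024).
12. B. Kra, J. Moreira, F. K. Richter, D. Robertson, *A proof of Erdős's $B+B+t$ conjecture*, Commun. Amer. Math. Soc. 4 (2024), 480–494.
13. B. Kra, J. Moreira, F. K. Richter, D. Robertson, *The density finite sums theorem*, Invent. Math. 243; arXiv:2504.06424.
14. B. Kra, J. Moreira, F. K. Richter, D. Robertson, *A short proof of Erdős's $B+C$ conjecture*, arXiv:2603.27258.
15. S. Li, Y. Su, *Solutions to several problems on infinite sumset configurations*, arXiv:2610.39637.
16. A. Martin-Pizarro, D. Palacín, *Infinite sumsets via model theory*, arXiv:2611.11543.
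17. J. Moreira, F. K. Richter, D. Robertson, *A proof of a sumset conjecture of Erdős*, Ann. of Math. 189 (2019), 605–652.
18. E. Szemerédi, *On sets of integers containing no $k$ elements in arithmetic progression*, Acta Arith. 27 (1975), 199–245.
19. T. Tao, *Norm convergence of multiple ergodic averages for commuting transformations*, Ergodic Theory Dynam. Systems 28 (2008), 657–688.
20. P. Varnavides, *On certain sets of positive density*, J. London Math. Soc. 34 (1959), 358–360.
21. M. N. Walsh, *Norm convergence of nilpotent ergodic averages*, Ann. of Math. 175 (2012), 1667–1688.
22. T. Ziegler, *Universal characteristic factors and Furstenberg averages*, J. Amer. Math. Soc. 20 (2007), 53–97.
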